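\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bff}{\boldsymbol{f}}
\setlist[enumerate]{label=(\alph*)}

\title[The Noether Problem in Differential Galois Theory]{On the Noether Problem and Generic Extensions in Differential Galois Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

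\begin{abstract}
Let $G\subseteq \GL_n$ be a linear algebraic group over an algebraically closed field $C$ of characteristic zero. We show that the differential analogue of Noether's problem has a negative answer and that generic Picard-Vessiot extensions need not exist. Both statements follow from exact criteria. The field $C\langle y_1,\dots,y_n\rangle^G$ becomes purely differentially transcendental after adjoining differential indeterminates if and only if $\GL_n/G$ is stably rational. The group $G$ has a generic linear differential equation with independent differential parameters if and only if $\GL_n/G$ is retract rational. In the latter case we construct one matrix whose specializations are exactly the matrices with differential Galois group conjugate to a subgroup of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Noether's problem asks whether the field of invariants $C(V)^G$ of a faithful representation $V$ of a finite group $G$ is purely transcendental over $C$. If it is, then $G$ has a generic polynomial, that is, a polynomial with independent parameters whose specializations yield all Galois extensions with group $G$. D.~Saltman showed that the answer can be negative even when $C$ is algebraically closed \cite{SalNoether}. The existence of a generic polynomial is equivalent to a weaker property of $C(V)^G$, called retract rationality, and a generic polynomial for $G$ automatically yields the extensions belonging to the subgroups of $G$ as well (see \cite{SalRetract}, \cite{Kemper} and \cite[Chapter 5]{JLY}).

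The same questions arise for linear differential equations. Let $C$ be algebraically closed of characteristic zero, and call a differential field \emph{pure} if it is generated over $C$ by finitely many differential indeterminates. A closed subgroup $G$ of $\GL_n$ acts linearly on the pure field $C\langle\by\rangle=C\langle y_1,\dots,y_n\rangle$, which is then a Picard-Vessiot extension of $C\langle\by\rangle^G$ with group $G$. The \emph{differential Noether problem} asks whether $C\langle\by\rangle^G$ is pure. The second question is whether $G$ has a \emph{generic equation}. By this we mean a linear differential equation with group $G$ over a pure field whose specializations yield all Picard-Vessiot extensions with group $G$.

The subject goes back to L.~Goldman \cite{Gold}, who constructed generic equations for several classical groups in 1957. A.~K.~Bhandari and N.~Sankaran continued his work in \cite{BS}. For connected $G$, L.~Juan \cite{Juan} obtained a Picard-Vessiot extension in which both fields are pure. Its defining matrix is the general element of the Lie algebra, so the specializations of this matrix correspond to the trivial torsor. She treated certain disconnected groups in \cite{JuanFinite}. Juan and A.~Ledet constructed generic equations which also reach the nontrivial torsors for $\mathrm{SO}_n$, for $\PGL_3$, for $\mathrm{O}_n$ and for some disconnected groups of dimension one \cite{JLSO,JLPGL,JLnon}. Juan and A.~Magid \cite{JM} constructed generic extensions of differential rings for all observable subgroups of $\GL_n$, where the base is no longer required to be pure. More recently M.~C.~Tsui \cite{Tsui} gave lower bounds for the number of parameters of a generic equation. To our knowledge no general criterion was available for either question, and no group was known for which one of them has a negative answer.

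In this paper we show that both questions have a negative answer, and we determine the obstruction for every linear algebraic group. Put $X=\GL_n/G$. We prove that $C\langle\by\rangle^G$ becomes pure after adjoining further differential indeterminates if and only if $X$ is stably rational, and that $G$ has a generic equation if and only if $X$ is retract rational. Saltman's $p$-groups are therefore counterexamples to both problems, and so are certain split extensions of an elementary abelian group by a torus. In the positive direction we obtain generic equations for $\PGL_p$ for all primes $p$ and for $\mathrm{Spin}_m$ with $m\leq 14$. We also solve the differential Noether problem itself for all triangular groups and for all generically free representations of special groups.

Two difficulties separate these statements from the classical ones. First, a differential isomorphism may mix derivatives of all orders, so it need not induce a birational map between any given varieties of finite dimension. We show that every finitely generated differential field nevertheless determines a variety up to stable birational equivalence. Secondly, a generic equation is only a matrix. The algebraic relations which force its group to be $G$ could degenerate at exactly the specializations one needs, as they do for equations with constant parameters. We show that this never happens when the parameters are differential indeterminates.

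Our counterexamples over algebraically closed fields are disconnected. For connected groups we prove that the two criteria hold, but we do not decide the resulting classical rationality questions. For the differential Noether problem we obtain connected counterexamples over fields of constants which are not algebraically closed.

Chapter~\ref{sec:X} collects the facts on the variety $X$ which we need. In Chapter~\ref{sec:class} we attach a stable class to a differential field (Theorem~\ref{thm:class}). We compute this class for the field of differential invariants in Chapter~\ref{sec:noether} and deduce the first criterion, Theorem~\ref{thm:noether}. Chapter~\ref{sec:horizontal} contains the result on specializations, Proposition~\ref{prop:special}. In Chapter~\ref{sec:generic} we construct generic equations and prove the second criterion, Theorem~\ref{thm:generic}. The orthogonal group serves as an example along the way.

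\section{The classifying variety of a linear algebraic group}\label{sec:X}

Until the end of Chapter~\ref{sec:noether}, $C$ is any field of characteristic zero. Let $G$ be a closed subgroup of $\GL_n$ over $C$. An element of a field on which $G$ acts is called invariant if it is fixed by $G(\overline{C})$ after extension of scalars. If $\boldsymbol{\tau}$ is a family of invariant elements which are algebraically independent over a $G$-stable field $K$, then
\begin{equation}\label{eq:inv}
K(\boldsymbol{\tau})^G=K^G(\boldsymbol{\tau}).
\end{equation}
To see this, write an invariant as a fraction in lowest terms in which one coefficient of the denominator is $1$.

Two finitely generated extensions of $C$ are \emph{stably isomorphic} if they have isomorphic finitely generated purely transcendental extensions. A variety is \emph{stably rational} if its function field is stably isomorphic to $C$. It is \emph{retract rational} if the identity of some nonempty open subset factors through an open subset of an affine space. Stably rational varieties are retract rational \cite[\S 1]{CTS}.

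We put $X=\GL_n/G$. The group $\GL_n$ acts on $X$ from the left, and the projection $\pi:\GL_n\to X$ is a $G$-torsor. For a field $F\supseteq C$ and $x\in X(F)$ we denote the fibre of $\pi$ over $x$ by $P_x$.

\begin{proposition}\label{prop:H90}
Every $G$-torsor over a field $F\supseteq C$ is isomorphic to some $P_x$. One has $P_x\cong P_{\tilde x}$ if and only if $\tilde x\in \GL_n(F)x$. Every $G$-torsor over a variety is Zariski locally a pull-back of $\pi$.
\end{proposition}
\begin{proof}
This expresses the fact that $\GL_n$-torsors are Zariski locally trivial. See \cite[I.5.4]{Serre} and \cite{MerVersal}.
\end{proof}

\begin{proposition}[No-name Lemma]\label{prop:noname}
Let $V$ be a generically free representation of $G$. For every representation $W$ the $C(V)$-vector space $C(V)\otimes W$ has a basis of invariants. The field $C(V)^G$ is stably isomorphic to $C(X)$.
\end{proposition}
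\begin{proof}
See \cite[\S 3]{CTS} and \cite[\S 4]{CGR}.
\end{proof}

\begin{theorem}[Saltman, Merkurjev]\label{thm:known}
Let $p$ be a prime.
\begin{enumerate}
\item If $C$ is algebraically closed, there is a finite $p$-group $G$ for which $X$ is not retract rational.
\item If $C$ is algebraically closed, there is a group $G=T\rtimes\Gamma$, with $T$ a torus and $\Gamma$ an elementary abelian $p$-group, for which $X$ is not retract rational.
\item Over suitable fields $C$ there are simply connected semisimple groups $G$ for which $X$ is not stably rational.
\end{enumerate}
\end{theorem}
\begin{proof}
Over an algebraically closed field the unramified Brauer group is invariant under stable isomorphism and vanishes for retract rational varieties \cite[\S 5]{CTS}. Thus (a) follows from \cite{SalNoether}. By \cite{SalMult} (see also \cite[\S 8]{CTS}) there are an elementary abelian $p$-group $\Gamma$ and a faithful $\Gamma$-lattice $\Lambda$ such that the field of multiplicative invariants $C(\Lambda)^\Gamma$ has nonzero unramified Brauer group. Embed $\Lambda$ with torsion free quotient into a permutation lattice $\mathbb{Z}^n$, and let $T\subseteq\mathbb{G}_m^n$ be the common kernel of the characters in $\Lambda$. The monomial group $G=T\rtimes\Gamma$ acts generically freely on $V=C^n$ and $C(V)^G=C(\Lambda)^\Gamma$. This gives (b). Statement (c) is proved in \cite{MerUnram}.
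\end{proof}

The next lemma is the form in which we use an argument of Saltman \cite{SalRetract}, extended to algebraic groups by A.~Merkurjev \cite{MerVersal}.

\begin{lemma}\label{lem:retract}
Let $F$ be a purely transcendental extension of $C(X)$, possibly of infinite degree, and let $\xi\in X(F)$ be the point given by the inclusion $C(X)\subseteq F$. Suppose that there are a $G$-torsor $\mathcal{P}$ over an open subset $U$ of an affine space and a point $u\in U(F)$ with $\mathcal{P}_u\cong P_\xi$. Then $X$ is retract rational.
\end{lemma}
\begin{proof}
After shrinking $U$ around the image of $u$ we may assume that $\mathcal{P}$ is the pull-back of $\pi$ along a morphism $s:U\to X$. Consider
\[
\psi:\GL_n\times U\to X,\quad (g,a)\mapsto g\,s(a).
\]
By Proposition~\ref{prop:H90} the generic fibre of $\psi$ has an $F$-rational point. This point involves only finitely many of the transcendental generators of $F$ over $C(X)$. Specializing them to sufficiently general elements of $C(X)$ gives a $C(X)$-rational point of the generic fibre. Hence $\psi$ has a section over a nonempty open subset $X_0$, and the identity of $X_0$ factors through $\psi^{-1}(X_0)$, which is open in an affine space.
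\end{proof}

\section{The stable class of a differential field}\label{sec:class}

All differential fields are ordinary and contain $C$ in their field of constants. Let $K$ be a differential field. For a subfield $M=C(a_1,\dots,a_r)$ of $K$ and $j\geq 0$ we put
\[
M^{[j]}=C\big(a_i^{(k)} \mid 1\leq i\leq r,\ 0\leq k\leq j\big).
\]
The field $M^{[j+1]}$ is generated by $M^{[j]}$ and the derivatives of its elements, so $M^{[j]}$ does not depend on the generators. For composita we have $(MN)^{[j]}=M^{[j]}N^{[j]}$. We call $M$ a \emph{model} of $K$ if $K=\bigcup_j M^{[j]}$.

We start from the classical observation that high derivatives enter linearly (cf.~\cite[Chapter II]{Kolchin}). Let $D(M)$ be the $M$-subspace of $K$ spanned by $1$ and the derivatives of the elements of $M$. If $b_1,\dots,b_s$ is a transcendence basis of $M$ over $C$, then differentiating minimal polynomials shows that
\begin{equation}\label{eq:span}
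D(M)=M+Mb_1'+\dots+Mb_s'.
\end{equation}
Since $D(M)$ generates $M^{[1]}$, we have $\mathrm{trdeg}(M^{[1]}/M)\leq \dim_M D(M)-1$.

\begin{definition}
A finitely generated subfield $M\supseteq C$ of $K$ is called \emph{free} if $\mathrm{trdeg}(M^{[1]}/M)=\dim_M D(M)-1$.
\end{definition}

\begin{lemma}\label{lem:free}
Let $M\supseteq C$ be a finitely generated subfield of $K$.
\begin{enumerate}
\item If $M$ is free and $S\subseteq D(M)$, then $M(S)$ is a finitely generated purely transcendental extension of $M$.
\item The field $M^{[j]}$ is free for all sufficiently large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $w_1,\dots,w_k\in S$ such that $1,w_1,\dots,w_k$ is a basis of the $M$-span of $S\cup\{1\}$, and extend it to a basis $1,w_1,\dots,w_e$ of $D(M)$. Then $M^{[1]}=M(w_1,\dots,w_e)$ has transcendence degree $e$ over $M$. So the $w_i$ are algebraically independent over $M$, and $M(S)=M(w_1,\dots,w_k)$.

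(b) Put $e_j=\mathrm{trdeg}(M^{[j+1]}/M^{[j]})$ and $d_j=\dim_{M^{[j]}} D(M^{[j]})-1$. Extend a transcendence basis of $M^{[j]}$ by $e_j$ elements to one of $M^{[j+1]}$. The derivatives of the old basis elements lie in $M^{[j+1]}$, so \eqref{eq:span} gives $d_{j+1}\leq e_j$. Therefore
\[
d_0\geq e_0\geq d_1\geq e_1\geq\dots\geq 0,
\]
and $d_j=e_j$ for large $j$.
\end{proof}

In particular $M^{[j+1]}$ is purely transcendental over $M^{[j]}$ for large $j$. The fields $M^{[j]}$ thus eventually lie in one stable isomorphism class.

\begin{theorem}\label{thm:class}
Let $M$ and $N$ be models of the same differential field $K$. Then $M^{[j]}$ and $N^{[j]}$ are stably isomorphic for all sufficiently large $j$.
\end{theorem}
\begin{proof}
By comparing both models with $MN$ we may assume that $N\subseteq M$. Choose $s$ with $M\subseteq N^{[s]}$ and put $Q_i=MN^{[i]}$ for $0\leq i\leq s$. Then $Q_0=M$ and $Q_s=N^{[s]}$. By Lemma~\ref{lem:free}(b) the fields $Q_0^{[j]},\dots,Q_s^{[j]}$ are all free once $j$ is large. The field
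\[
Q_{i+1}^{[j]}=M^{[j]}N^{[i+j+1]}
\]
is generated over $Q_i^{[j]}=M^{[j]}N^{[i+j]}$ by the derivatives of the elements of $N^{[i+j]}$. These derivatives lie in $D(Q_i^{[j]})$. By Lemma~\ref{lem:free}(a) every step of the tower
\[
M^{[j]}=Q_0^{[j]}\subseteq Q_1^{[j]}\subseteq\dots\subseteq Q_s^{[j]}=N^{[s+j]}
\]
is purely transcendental. For large $j$ the top field is also purely transcendental over $N^{[j]}$.
\end{proof}

\begin{definition}
The \emph{stable class} of a finitely generated differential field $K$ is the stable isomorphism class of $M^{[j]}$, where $M$ is any model and $j$ is large. We call $K$ \emph{stably pure} if $K\langle\bt\rangle$ is pure for some finite tuple $\bt$ of differential indeterminates over $K$.
\end{definition}

\begin{corollary}\label{cor:pure}
The stable class of a finitely generated stably pure differential field is the class of $C$.
\end{corollary}
\begin{proof}
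If $M$ is a model of $K$, then $M(\bt)$ is a model of $K\langle\bt\rangle$, and $M(\bt)^{[j]}$ is purely transcendental over $M^{[j]}$. So adjoining differential indeterminates does not change the stable class. Apply this to $K$ and to $C$.
\end{proof}

\begin{remark}
It is necessary to pass to large $j$. Let $t$ be a differential indeterminate and let $N\subseteq C(t',\dots,t^{(m)})$ be a subfield which is not stably isomorphic to $C$. Then $N(t)$ is a model of the pure field $C\langle t\rangle$ which does not lie in its stable class.
\end{remark}

\section{Connecting the classifying variety with\\ the field of differential invariants}\label{sec:noether}

For a representation $V$ of $G$ we write $C\langle V\rangle$ for the pure field in which the coordinates of $V$ are differential indeterminates. From now on $V_0$ is the space of row vectors of length $n$, so that $C\langle V_0\rangle=C\langle\by\rangle$ and $g\in G$ acts by $\by\mapsto\by g$. Let $Y$ be the matrix with rows $\by,\by',\dots,\by^{(n-1)}$. The entries of the row vector
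\[
\bc=\by^{(n)}Y^{-1}
\]
are invariant. They are the coefficients of the general linear differential equation of order $n$.

\begin{proposition}\label{prop:invariants}
The field $C\langle\by\rangle^G$ is the purely transcendental extension of $C(X)=C(Y)^G$ generated by the entries of $\bc,\bc',\bc'',\dots$. It is finitely generated as a differential field, and its stable class is the class of $C(X)$.
\end{proposition}
\begin{proof}
The vector $\bc^{(j)}$ is the sum of $\by^{(n+j)}Y^{-1}$ and of terms of order less than $n+j$. By induction
\[
C(Y)(\bc,\dots,\bc^{(j)})=C(\by,\dots,\by^{(n+j)}).
\]
Comparing transcendence degrees shows that the entries of the $\bc^{(j)}$ are algebraically independent over $C(Y)$. Now \eqref{eq:inv} gives
\begin{equation}\label{eq:level}
C(\by,\dots,\by^{(n+j)})^G=C(X)(\bc,\dots,\bc^{(j)}),
\end{equation}
which proves the first statement. Put $M=C(X)(\bc)$. The field $M^{[j]}$ is contained in the left hand side of \eqref{eq:level} and contains the right hand side. So $M$ is a model, and every $M^{[j]}$ is purely transcendental over $C(X)$.
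\end{proof}

\begin{example}\label{ex:O}
For $G=\mathrm{O}_n$ the map $Y\mapsto YY^T$ identifies $X$ with the variety of invertible symmetric matrices. The field $C(X)$ is generated by the scalar products $(\by^{(i)},\by^{(j)})$ with $0\leq i\leq j<n$, and the stable class is that of $C$. In this case $C\langle\by\rangle^G$ is pure, with generators $(\by^{(i)},\by^{(i)})$ for $0\leq i<n$ (cf.~\cite{Gold}).
\end{example}

\begin{lemma}\label{lem:genfree}
Let $V$ be a generically free representation of $G$ and let $s=\dim G$. If the purely transcendental extension of $C(V)^G$ of degree $s$ is purely transcendental over $C$, then $C\langle V\rangle^G$ is pure.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_m$ be coordinates on $V$ and put $K=C(V)$. Choose a transcendence basis $b_1,\dots,b_{m-s}$ of $K^G$. By Proposition~\ref{prop:noname} the space $\Omega_{K/C}=K\otimes V^*$ has an invariant basis $\omega_1,\dots,\omega_m$. The forms $db_i$ are invariant and linearly independent, so we may assume that $\omega_i=db_i$ for $i\leq m-s$. Write $\omega_i=\sum_k a_{ik}\,dv_k$ and put
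\[
u_i=\sum_k a_{ik}v_k'.
\]
The $u_i$ are invariant, because the action commutes with the derivation. Moreover $u_i=b_i'$ for $i\leq m-s$.

The matrix $(a_{ik})$ is invertible, and $u_i^{(j)}$ is the sum of $\sum_k a_{ik}v_k^{(j+1)}$ and of terms of order at most $j$. As in the previous proof, the elements $u_i^{(j)}$ with $j\geq 0$ are algebraically independent generators of $C\langle V\rangle$ over $K$. By \eqref{eq:inv} they generate $C\langle V\rangle^G$ over $K^G$. Consequently
\[
M=K^G(u_{m-s+1},\dots,u_m)
\]
is a model of $C\langle V\rangle^G$, and $b_1,\dots,b_{m-s},u_{m-s+1},\dots,u_m$ is a differential transcendence basis. By assumption $M$ is generated over $C$ by $m$ elements. They generate a differential field of differential transcendence degree $m$, so they are differential indeterminates.
\end{proof}

\begin{theorem}\label{thm:noether}
The following statements are equivalent.
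\begin{enumerate}
\item The differential field $C\langle\by\rangle^G$ is stably pure.
\item The variety $X=\GL_n/G$ is stably rational.
\item The differential field $C\langle V_0^{\,r}\rangle^G$ is pure for all sufficiently large $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (a) implies (b) by Corollary~\ref{cor:pure} and Proposition~\ref{prop:invariants}.

Assume (b) and let $r\geq n$. Write the general point of $V_0^{\,r}$ as a matrix with an upper block $Z_1$ of size $n\times n$ and a lower block $Z_2$ of size $(r-n)\times n$. The action is generically free and $Z_2Z_1^{-1}$ is invariant. By \eqref{eq:inv} the field $C(V_0^{\,r})^G$ is purely transcendental of degree $n(r-n)$ over $C(Z_1)^G=C(X)$. For large $r$ it is therefore purely transcendental over $C$, and Lemma~\ref{lem:genfree} gives (c).

Finally let $\by,\boldsymbol{z}_2,\dots,\boldsymbol{z}_r$ be the coordinate rows of $V_0^{\,r}$. The entries of the vectors $\boldsymbol{z}_kY^{-1}$ are invariant differential indeterminates which generate $C\langle V_0^{\,r}\rangle$ over $C\langle\by\rangle$. By \eqref{eq:inv} they generate $C\langle V_0^{\,r}\rangle^G$ over $C\langle\by\rangle^G$. Hence (c) implies (a).
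\end{proof}

\begin{corollary}\label{cor:noether}
The differential Noether problem has a negative answer. For each group of Theorem~\ref{thm:known} and each of its faithful representations, the field of differential invariants is not even stably pure.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:noname} the stable rationality of $X$ does not depend on the faithful representation. Apply Theorem~\ref{thm:noether}.
\end{proof}

For two classes of groups no additional indeterminates are needed. Recall that $G$ is \emph{special} if all $G$-torsors over fields are trivial, as is the case for $\mathrm{SL}_m$ and $\mathrm{Sp}_{2m}$. Part (b) below is the differential counterpart of a theorem of T.~Miyata \cite{Miyata}. It covers all representations of connected solvable groups.

\begin{proposition}\label{prop:positive}
Let $C$ be algebraically closed.
\begin{enumerate}
\item If $G$ is special and $V$ is generically free, then $C\langle V\rangle^G$ is pure.
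\item If $G$ consists of upper triangular matrices, then $C\langle\by\rangle^G$ is pure.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The generic fibre of the rational quotient map of $V$ is a trivial torsor, and $G$ is a rational variety. So $C(V)$ is purely transcendental of degree $\dim G$ over $C(V)^G$, and Lemma~\ref{lem:genfree} applies.

(b) We use induction on $n$, the case $n=0$ being trivial. Let $S$ be the $C$-span of $y_1,\dots,y_{n-1}$, let $K=C\langle y_1,\dots,y_{n-1}\rangle$, and let $N$ be the kernel of the action of $G$ on $K$. By induction $K^G$ is pure. We have $g(y_n)=\chi(g)y_n+v_g$ with a character $\chi$ and $v_g\in S$. The elements $v_g$ with $g\in N\cap\ker\chi$ form a $G$-stable subspace $S_0$ of $S$, say of dimension $r$. The monic operator $L\in K[\partial]$ of order $r$ with kernel $S_0$ has invariant coefficients. Put $w=L(y_n)$.

The elements $y_n,\dots,y_n^{(r-1)}$ are algebraically independent generators of $C\langle\by\rangle$ over $K\langle w\rangle$. The group $N\cap\ker\chi$ translates them by the vectors $(v,\dots,v^{(r-1)})$ with $v\in S_0$. These vectors are Zariski dense in affine $r$-space over $K\langle w\rangle$, since the Wronskian of a basis of $S_0$ is nonzero. So the fixed field of $N\cap\ker\chi$ is $K\langle w\rangle$.

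If $\chi(N)$ is trivial, put $u=w$. Otherwise $N$ acts on the $G$-module $L(S)+Cw$ through the diagonalizable group $\chi(N)$, and it acts trivially on $L(S)$. There is then a unique eigenline with nontrivial character. It is $G$-stable and is spanned by some $w_1\in w+L(S)$. Put $u=w_1^e$ if $\chi(N)$ has finite order $e$, and $u=w_1'/w_1$ if $\chi(N)=\mathbb{G}_m$. Since $K\langle w_1\rangle$ is a simple transcendental extension of $K\langle w_1'/w_1\rangle$, we have $C\langle\by\rangle^N=K\langle u\rangle$ in all cases, and $u$ is a differential indeterminate over $K$.

The space $K+Ku$ is an equivariant quotient of $K\otimes W$ for a representation $W$ of $G/N$. The field $K$ contains the function field of a generically free representation of $G/N$, namely the field generated by the Wronskian matrix of $y_1,\dots,y_{n-1}$. By Proposition~\ref{prop:noname} the space $K+Ku$ is spanned by invariants. Choose an invariant $\tilde u$ in it which does not lie in $K$. Then $K\langle u\rangle=K\langle\tilde u\rangle$, and \eqref{eq:inv} gives $C\langle\by\rangle^G=K^G\langle\tilde u\rangle$.
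\end{proof}

\section{The specialization of horizontal points}\label{sec:horizontal}

For the rest of the paper $C$ is algebraically closed, and $F$ denotes a differential field with field of constants $C$. We use Picard-Vessiot theory as in \cite[Chapter 1]{vdPS}. If $E/F$ is a Picard-Vessiot extension for $A\in F^{N\times N}$ with fundamental matrix $Z$, so that $Z'=AZ$, then the rule $\sigma(Z)=Z\alpha(\sigma)$ embeds the differential Galois group into $\GL_N(C)$. We call the image the Galois group with respect to $Z$. The Picard-Vessiot ring $F[Z,\det(Z)^{-1}]$ depends only on $E/F$, and its spectrum is a torsor under the Galois group \cite[Theorem 1.28 and Corollary 1.38]{vdPS}. We call it the torsor of $E/F$.

Let $H$ be a closed subgroup of $\GL_N$. By Chevalley's theorem there is a representation $\rho:\GL_N\to\GL(W)$ with a point $x_0\in\mathbb{P}(W)$ whose stabilizer is $H$. We identify $X_H=\GL_N/H$ with the orbit of $x_0$, which is open in its closure $\overline{X}_H$. As before, $P_x$ is the fibre of $\GL_N\to X_H$ over a point $x$.

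\begin{definition}
A point $x=[w]\in X_H(F)$ is \emph{horizontal} for $A\in F^{N\times N}$ if
\[
w'-d\rho(A)w\in Fw.
\]
\end{definition}

For every invertible matrix $Z$ over a differential field we have
\begin{equation}\label{eq:rho}
\rho(Z)'=d\rho(Z'Z^{-1})\rho(Z).
\end{equation}
Hence, for $Z\in\GL_N(F)$, the point $x$ is horizontal for $A$ if and only if $Zx$ is horizontal for the gauge transform $ZAZ^{-1}+Z'Z^{-1}$. The following lemma is standard.

\begin{lemma}\label{lem:horizontal}
Let $E/F$ be a Picard-Vessiot extension for $A\in F^{N\times N}$.
\begin{enumerate}
\item The horizontal points in $X_H(F)$ are the points $Zx_0$, where $Z\in\GL_N(E)$ is a fundamental matrix with respect to which the Galois group is contained in $H$.
\item If the Galois group with respect to $Z$ equals $H$, then $P_{Zx_0}$ is the torsor of $E/F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix a fundamental matrix $Z$. By \eqref{eq:rho},
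\[
(\rho(Z)^{-1}w)'=\rho(Z)^{-1}(w'-d\rho(A)w).
\]
So $x=[w]$ is horizontal if and only if $Z^{-1}x$ has constant homogeneous coordinates, that is, lies in $X_H(C)=\GL_N(C)x_0$. This means that $x=Zx_0$ for a suitable choice of the fundamental matrix. The point $Zx_0$ is $F$-rational if and only if it is fixed by the Galois group, and this holds if and only if all $\alpha(\sigma)$ lie in $H$.

(b) The spectrum of $F[Z,\det(Z)^{-1}]$ is an $H$-stable closed subscheme of $P_{Zx_0}$. Both are $H$-torsors, so they coincide.
\end{proof}

\begin{example}\label{ex:O2}
We continue Example~\ref{ex:O} and embed $X$ into a projective space by $Q\mapsto[Q:1]$. An invertible symmetric matrix $Q$ is horizontal for $A$ if and only if $Q'=AQ+QA^T$.
\end{example}

Now let $\bt=(t_1,\dots,t_d)$ be differential indeterminates over $C$ and let $\bff\in F^d$. Denote by $R_{\bff}$ the localization of $C\{\bt\}$ at the prime ideal of all differential polynomials vanishing at $\bff$. It is a factorial local ring and a differential subring of $C\langle\bt\rangle$. A matrix $A$ over $C\langle\bt\rangle$ is \emph{defined at} $\bff$ if its entries lie in $R_{\bff}$. Its image $A(\bff)$ under the differential homomorphism $R_{\bff}\to F$ is then called a \emph{specialization} of $A$.

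\begin{lemma}\label{lem:ideal}
A nonzero differential ideal $I$ of $R_{\bff}$ which is finitely generated as an ideal is equal to $R_{\bff}$.
\end{lemma}
\begin{proof}
We may choose the generators of $I$ in $S=C[\bt,\dots,\bt^{(m)}]$ for some $m$. Suppose that $I$ is proper. Take a minimal prime over $I$ and let $\mathfrak{q}$ be its intersection with $C\{\bt\}$. In characteristic zero a minimal prime over a differential ideal is differential. So $\mathfrak{q}$ is a nonzero differential prime ideal, and it is minimal among the primes of $C\{\bt\}$ containing the generators of $I$. The ideal $(\mathfrak{q}\cap S)\,C\{\bt\}$ is also such a prime and is contained in $\mathfrak{q}$, so it equals $\mathfrak{q}$. Therefore $\mathfrak{q}$ is stable under the partial derivatives $\partial/\partial t_i^{(j)}$ with $j>m$.

Let $P\in\mathfrak{q}$ be nonzero of least total degree. Then $P\notin C$. Choose $t_i$ occurring in $P$ and let $r$ be the order of $P$ in $t_i$. The polynomial
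\[
\frac{\partial P}{\partial t_i^{(r)}}=\frac{\partial P^{(m+1)}}{\partial t_i^{(r+m+1)}}
\]
lies in $\mathfrak{q}$, is nonzero, and has smaller degree than $P$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:special}
Let $A\in C\langle\bt\rangle^{N\times N}$ be defined at $\bff\in F^d$, and let $x\in X_H(C\langle\bt\rangle)$ be horizontal for $A$. Then there are an integer $m$, an open subset $U\subseteq\mathbb{A}^{d(m+1)}$ and a morphism $s:U\to X_H$ with the following properties.
\begin{enumerate}
\item We have $x=s(\bt,\dots,\bt^{(m)})$.
\item The point $u=(\bff,\dots,\bff^{(m)})$ lies in $U(F)$.
\item The point $s(u)$ is horizontal for $A(\bff)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $x=[w]$, where the coordinates of $w$ are differential polynomials without a common factor, say of order at most $m$. We have
\begin{equation}\label{eq:lambda}
w'=d\rho(A)w+\lambda w
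\end{equation}
with $\lambda\in C\langle\bt\rangle$. The coordinates of $\lambda w$ lie in the factorial ring $R_{\bff}$, in which those of $w$ are still coprime. Hence $\lambda\in R_{\bff}$.

For $e\geq 1$ let $J$ be the space of forms of degree $e$ on $W$ which vanish on $\overline{X}_H\setminus X_H$. Choose $e$ so large that the zero set of $J$ in $\mathbb{P}(W)$ is exactly $\overline{X}_H\setminus X_H$. Let $I$ be the ideal of $R_{\bff}$ generated by the elements $h(w)$ with $h\in J$. It is finitely generated because $J$ has finite dimension, and it is nonzero because $x$ lies in $X_H$. By \eqref{eq:lambda} and Euler's formula,
\[
h(w)'=dh_w\big(d\rho(A)w\big)+e\lambda\, h(w).
\]
The space $J$ is stable under $\GL_N$. So for each constant matrix $B$ the form $v\mapsto dh_v(d\rho(B)v)$ lies in $J$. Since $A$ is an $R_{\bff}$-linear combination of constant matrices, we obtain $h(w)'\in I$. Thus $I$ is a differential ideal, and $I=R_{\bff}$ by Lemma~\ref{lem:ideal}.

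It follows that $h(w)$ does not vanish at $\bff$ for some $h\in J$. Let $U\subseteq\mathbb{A}^{d(m+1)}$ be the open set on which this polynomial $h(w)$ is nonzero. Then (b) holds, and $w$ defines a morphism $s:U\to\mathbb{P}(W)$ satisfying (a). The image of $s$ lies in $\overline{X}_H$ because the image of the generic point does, and it avoids $\overline{X}_H\setminus X_H$ by the choice of $h$. Specializing \eqref{eq:lambda} at $\bff$ gives (c).
\end{proof}

As a first consequence we recover a specialization theorem of the kind initiated by Goldman \cite{Gold}.

\begin{corollary}\label{cor:special}
The Galois group of every specialization $A(\bff)$ is conjugate to a subgroup of the Galois group of $A$ over $C\langle\bt\rangle$.
\end{corollary}
\begin{proof}
Let $H$ be the Galois group of $A$, and combine Lemma~\ref{lem:horizontal}(a) with Proposition~\ref{prop:special}.
\end{proof}

\begin{remark}
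Both statements fail for constant parameters. For a transcendental constant $a$, the Galois group of $y''=a^2y$ over $\overline{C(a)}$ is a torus, whereas the Galois group of $y''=0$ over $C$ is the additive group.
\end{remark}

\section{Generic Picard-Vessiot extensions and retract rationality}\label{sec:generic}

We adopt a weak notion of genericity, so that the negative results apply to the stronger notions as well. Unlike \cite{JLSO} we require nothing for proper subgroups of $G$, and we allow matrices of any size and any number of parameters.

\begin{definition}\label{def:generic}
A matrix $A\in C\langle\bt\rangle^{N\times N}$ is a \emph{generic equation} for $G$ if the following two conditions hold.
\begin{enumerate}
\item The Galois group of $A$ over $C\langle\bt\rangle$ is isomorphic to $G$ as an algebraic group.
\item Every Picard-Vessiot extension $E/F$ with constants $C$ and Galois group isomorphic to $G$ is a Picard-Vessiot extension for some specialization $A(\bff)$ with $\bff\in F^d$.
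\end{enumerate}
The Picard-Vessiot extension of $C\langle\bt\rangle$ for $A$ is then called generic for $G$.
\end{definition}

We will use twice that a closed subgroup of an algebraic group $H$ which is isomorphic to $H$ is equal to $H$. Indeed, it has the same dimension and the same number of components.

The extension $C\langle\by\rangle/C\langle\by\rangle^G$ is a Picard-Vessiot extension for the companion matrix $Y'Y^{-1}$, and its Galois group with respect to $Y$ is $G$. We call it the \emph{general extension}. The following construction first parametrizes a torsor and then the twisted Lie algebra, as Juan and Ledet did for particular groups in \cite{JLSO,JLPGL}.

\begin{proposition}\label{prop:construct}
Suppose that $X=\GL_n/G$ is retract rational. Then there is a matrix $A\in C\langle\bt\rangle^{n\times n}$ with Galois group $G$ such that, for every $F$, the specializations of $A$ over $F$ are exactly the matrices in $F^{n\times n}$ whose Galois group is conjugate to a subgroup of $G$.
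\end{proposition}
\begin{proof}
There are a nonempty open subset $X_0\subseteq X$, an open subset $U\subseteq\mathbb{A}^e$ and morphisms $\iota:X_0\to U$ and $s:U\to X_0$ with $s\circ\iota=\mathrm{id}$. The action of $\GL_n$ gives a surjection of vector bundles
\[
\mathfrak{gl}_n\otimes\mathcal{O}_X\to TX,\quad (B,x)\mapsto B\cdot x,
\]
whose kernel has rank $k=\dim G$. Shrinking $X_0$ and replacing $U$ by its preimage, we may assume that over $X_0$ this surjection has a splitting $\kappa$ and its kernel has a basis $B_1,\dots,B_k$.

For $x\in X(F)$ the derivation of $F$ defines a tangent vector $x'$ at $x$. If $x=[w]$, then $x'$ and $B\cdot x$ are represented by $w'$ and $d\rho(B)w$ modulo $w$. So $x$ is horizontal for $B$ if and only if $B\cdot x=x'$. For $\bu\in U(F)$ we have $s(\bu)'=ds_{\bu}(\bu')$. The matrices for which $s(\bu)$ is horizontal are therefore exactly the matrices
\[
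A_0(\bu,\bv)=\kappa\big(ds_{\bu}(\bu')\big)+\sum_{i=1}^k v_iB_i(s(\bu)),\qquad \bv\in F^k.
\]
Let $\bt$ consist of $e+k+n^2$ differential indeterminates, arranged as $\bu$, $\bv$ and an $n\times n$ matrix $Z$, and put
\[
A=ZA_0(\bu,\bv)Z^{-1}+Z'Z^{-1}.
\]
This matrix is defined at every point of $U(F)\times F^k\times\GL_n(F)$. The point $Zs(\bu)$ is horizontal for $A$. By Lemma~\ref{lem:horizontal} the Galois group $G_1$ of $A$, taken with respect to a suitable fundamental matrix, is contained in $G$. By Corollary~\ref{cor:special} the Galois group of every specialization is conjugate to a subgroup of $G_1$.

Conversely, suppose that the Galois group of $B\in F^{n\times n}$ is conjugate to a subgroup of $G$. Then $B$ has a horizontal point $x\in X(F)$. Since $X$ is homogeneous and $\GL_n(F)$ is dense in $\GL_n$, there is $Z_1\in\GL_n(F)$ with $Z_1^{-1}x\in X_0(F)$. Put $\bu_1=\iota(Z_1^{-1}x)$. The point $s(\bu_1)=Z_1^{-1}x$ is horizontal for $Z_1^{-1}BZ_1-Z_1^{-1}Z_1'$. So this matrix equals $A_0(\bu_1,\bv_1)$ for some $\bv_1\in F^k$, and $B$ is the specialization of $A$ at $(\bu_1,\bv_1,Z_1)$.

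In particular the companion matrix of the general extension is a specialization of $A$. Hence $G$ is conjugate to a subgroup of $G_1\subseteq G$, and so $G_1=G$.
\end{proof}

\begin{example}
For $G=\mathrm{O}_n$ we can take $U=X_0=X$, and the matrix $Z$ is not needed. Solving the equation of Example~\ref{ex:O2} for $A$ gives
\[
A=\big(\tfrac12 Q'+S\big)Q^{-1},
\]
where $Q$ is a symmetric and $S$ a skew-symmetric matrix of differential indeterminates.
\end{example}

\begin{theorem}\label{thm:generic}
For a closed subgroup $G$ of $\GL_n$ the following statements are equivalent.
\begin{enumerate}
\item The group $G$ has a generic equation.
\item The general extension is a Picard-Vessiot extension for a specialization of some matrix over a pure field whose Galois group is isomorphic to $G$.
\item The variety $X=\GL_n/G$ is retract rational.
\item There is an $n\times n$ matrix with Galois group $G$ over a pure field whose specializations over each $F$ are exactly the matrices with Galois group conjugate to a subgroup of $G$.
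\end{enumerate}
The specializations of a matrix as in {\rm (d)} yield all Picard-Vessiot extensions with constants $C$ whose Galois group is isomorphic to a closed subgroup of $G$.
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (c) implies (d) by Proposition~\ref{prop:construct}.

Let $E/F$ be a Picard-Vessiot extension, and identify its Galois group with a closed subgroup $H$ of $G$. By Proposition~\ref{prop:H90}, applied to $H$, the torsor of $E/F$ embeds equivariantly into $\GL_n$ over $F$. So there is $Z\in\GL_n(E)$ with $\sigma(Z)=Z\sigma$ for all $\sigma\in H$. The matrix $B=Z'Z^{-1}$ is invariant and thus lies in $F^{n\times n}$, and $E=F(Z)$ by the Galois correspondence. If (d) holds, then $B$ is a specialization of the matrix in (d). This proves the last assertion and shows that (d) implies (a).

It remains to prove that (b) implies (c). Put $E=C\langle\by\rangle$ and $F=E^G$. By Proposition~\ref{prop:invariants} the field $F$ is purely transcendental over $C(X)$. By Lemma~\ref{lem:horizontal}(b) the torsor of $E/F$ is $P_\xi$, where $\xi=\pi(Y)$ is the point given by the inclusion $C(X)\subseteq F$.

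Let $A\in C\langle\bt\rangle^{N\times N}$ and $\bff\in F^d$ be as in (b), and let $H\subseteq\GL_N$ be the Galois group of $A$. By Lemma~\ref{lem:horizontal}(a) the matrix $A$ has a horizontal point in $X_H(C\langle\bt\rangle)$. Proposition~\ref{prop:special} gives an open subset $U$ of an affine space, a morphism $s:U\to X_H$ and a point $u\in U(F)$ such that $s(u)$ is horizontal for $A(\bff)$. Since $E/F$ is a Picard-Vessiot extension for $A(\bff)$, Lemma~\ref{lem:horizontal}(a) shows that $s(u)=Zx_0$ for a fundamental matrix $Z\in\GL_N(E)$ whose associated embedding $\alpha:G\to\GL_N$ has image in $H$. As $H$ is isomorphic to $G$, this image is all of $H$. By Lemma~\ref{lem:horizontal}(b) the fibre $P_{s(u)}$ is the torsor of $E/F$, where $G$ acts through $\alpha$.

Let $\mathcal{P}$ be the pull-back of $\GL_N\to X_H$ along $s$, regarded as a $G$-torsor through $\alpha$. We have shown that $\mathcal{P}_u\cong P_\xi$. By Lemma~\ref{lem:retract} the variety $X$ is retract rational.
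\end{proof}

\begin{corollary}\label{cor:generic}
Let $p$ be a prime.
\begin{enumerate}
\item A finite group has a generic equation if and only if it has a generic polynomial over $C$. There are finite $p$-groups without a generic equation.
\item There is a group $T\rtimes\Gamma$ without a generic equation, where $T$ is a torus and $\Gamma$ is an elementary abelian $p$-group.
\item The groups $\PGL_p$ and $\mathrm{Spin}_m$ with $m\leq 14$ have generic equations.
\end{enumerate}
\end{corollary}
\begin{proof}
A finite group has a generic polynomial if and only if $X$ is retract rational \cite[Chapter 5]{JLY}. So (a) and (b) follow from Theorems~\ref{thm:generic} and~\ref{thm:known}. The variety $X$ is retract rational for $\PGL_p$ by \cite[Corollary 5.3]{SalRetract} and for $\mathrm{Spin}_m$ with $m\leq14$ by \cite{MerSpin}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:generic} also applies to scalar equations. Let $A$ be as in (d), and let $T(A)$ be the matrix with rows $r_1=(1,0,\dots,0)$ and $r_{i+1}=r_i'+r_iA$. It specializes to the identity whenever $A$ specializes to a companion matrix, and so it is invertible. The gauge transform of $A$ by $T(A)$ is the companion matrix of a monic scalar equation of order $n$ with group $G$ over a pure field. Every monic equation of order $n$ whose Galois group is conjugate to a subgroup of $G$ is a specialization of it. If on the other hand $X$ is not retract rational, then by (b) the single equation with coefficients $\bc$ over $C\langle\by\rangle^G$ is not a specialization of any equation with group $G$ over a pure field.
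\end{remark}

\end{document}
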